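\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Scattering Data for Steplike Finite-Gap Potentials]{A Short Proof of the
Characterization of Scattering Data for Schr\"odinger Operators with Steplike
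Finite-Gap Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Boutet de Monvel, Egorova, and Teschl which
characterizes the scattering data of potentials approaching two arbitrary finite-gap
backgrounds with finite second (or higher) moment. The equality of the potentials
reconstructed from the right and from the left follows from a single contour integral
and positivity. No case distinctions according to the Dirichlet eigenvalues are needed.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the characterization of the scattering data of
Schr\"odinger operators on the line with a steplike finite-gap background.

Fix two real finite-gap potentials $p_\pm$ and an integer $n\ge2$, and put
\[
H_\pm=-\frac{d^2}{dx^2}+p_\pm(x),\qquad H=-\frac{d^2}{dx^2}+q(x),
\]
where $q$ is real, locally integrable, and
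\begin{equation}\label{moment}
\pm\int_0^{\pm\infty}(1+|x|^n)\,|q(x)-p_\pm(x)|\,dx<\infty .
\end{equation}
The spectra and the Dirichlet eigenvalues of $H_+$ and $H_-$ may be in any position.

For $p_\pm=0$ the scattering data were described by Faddeev \cite{Fa}, Marchenko
\cite{M}, and Deift and Trubowitz \cite{DT}. Two different constants were treated in
\cite{BF,CK}, and one periodic background by Firsova \cite{Fi}. In the present
generality, necessary and sufficient conditions were found by Boutet de Monvel,
Egorova, and Teschl \cite[Theorems~4.3, 5.3, and 5.8]{BET}, and were applied to the
Korteweg--de Vries equation in \cite{EGT}. Later work covers Jacobi operators
\cite{EMT}, constant steps with finite first moment \cite{EGLT}, the direct problem for
infinite-gap backgrounds \cite{Gr}, and a Riemann--Hilbert approach to the direct
problem \cite{Zhu}. We are not aware of a proof of the characterization in this
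generality other than that of \cite{BET}.

The main difficulty is that the two Gel'fand--Levitan--Marchenko (GLM) equations produce
two potentials, with Jost solutions $\phi_\pm$, and these potentials must be shown to
agree. Following \cite{M}, the proof in \cite{BET} introduces auxiliary functions
$\theta_\pm$ by a formula with four terms, each of which is continued analytically. It
then shows that $(\phi_+\phi_--\theta_+\theta_-)/W$ is entire, $W$ being the prescribed
Wronskian. This requires computing its jumps and examining four classes of singular
points, with subcases according to the Dirichlet eigenvalues. Liouville's theorem is
applied to this function and then again to $\theta_+/\phi_+$. In the direct problem, a
second case analysis \cite[Appendix~B]{BET} determines the order of the zeros of $W$ at
the band edges.

We prove the same theorem by means of three observations.
\begin{enumerate}[\rm(1)]
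\item The Dirichlet eigenvalues enter only through the normalization of the Weyl
solutions. One scalar factor removes all their singularities and keeps their reality
properties.
\item Each GLM kernel is given by a nonnegative form on the spectrum. The Cauchy
transform \eqref{Gamma} built from this form defines $\theta_\mp$ at once in the whole
cut plane, with the correct behavior on every part of the spectrum.
\item The imaginary part of $(\phi_+-\theta_+)(\phi_--\theta_-)/W$ on the spectrum is
$\pi$ times this form evaluated at $\phi_+-\theta_+$. So Cauchy's theorem gives
$\theta_+=\phi_+$.
\end{enumerate}

Several ingredients are borrowed. The overall scheme and the functions $\theta_\pm$ are
Marchenko's. The argument in (3) is a vanishing lemma of the kind used for
Riemann--Hilbert problems \cite{BDT,Zhou}. The metric defined by a reflection
coefficient, and its symmetry between the two sides, are central in the work of Volberg
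and Yuditskii \cite{VY}. Deriving the GLM equation from Parseval's identity is the method
of Gel'fand and Levitan (cf.\ \cite{Fa,L}). The lower bound for $W$ which replaces
\cite[Appendix~B]{BET} appears for constant backgrounds in \cite[Section~2.2]{EGLT}.
No result of \cite{BET} is used. Apart from textbook analysis and Weyl theory, we rely
only on the facts about $H_\pm$ stated in Section~\ref{secBg}.

The paper is arranged as follows. Section~\ref{secBg} introduces the normalization.
Sections~\ref{secDSP} and \ref{secGLM} derive the necessary conditions
(Theorem~\ref{thmNec}) and compare them with their form in \cite{BET}.
Section~\ref{secISP} proves sufficiency (Theorem~\ref{thmSuf}). The routine facts on
transformation operators are proved in Appendix~\ref{app}.

\section{The background operators and their Weyl solutions}\label{secBg}

The spectral parameter $z$ ranges over the closed upper half-plane $\ov{\CC_+}$, a real
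argument $\la$ means $\la+\I0$, and $\Im\sqrt z\ge0$. Solutions are extended to the lower
half-plane by conjugation. Primes denote derivatives in $x$, and $W(f,g)=fg'-f'g$.
The reflection $x\mapsto-x$ exchanges the indices $\pm$, so we usually argue for ``$+$''.

The spectrum $\sigma_\pm$ of $H_\pm$ is a finite union of bands with edges
$E_0^\pm<\dots<E_{2r_\pm}^\pm$, the last band being unbounded. We write
\[
\sigma=\sigma_+\cup\sigma_-,\qquad \cE=\pa\sigma_+\cup\pa\sigma_- .
\]
We use the following standard facts \cite{BBEIM,GH,L}. The potential $p_\pm$ is smooth
and bounded together with its derivatives. Each closed gap $[E^\pm_{2j-1},E^\pm_{2j}]$
contains one Dirichlet eigenvalue $\mu_j^\pm$. Let $\psi^\circ_\pm(z,x)$ and
$\breve\psi^\circ_\pm(z,x)$ be the solutions of $H_\pm\psi=z\psi$ which equal $1$ at
$x=0$ and, for $z\notin\sigma_\pm$, are square integrable at $\pm\infty$ and
$\mp\infty$, respectively. They are the two branches of the Baker--Akhiezer function.
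This function is meromorphic on the finite part of the Riemann surface of the square
root in \eqref{g0}, with one simple pole over each $\mu_j^\pm$ and no others. The branches
are real on $\R\setminus\sigma_\pm$ and conjugate to each other on $\sigma_\pm$. As
$z\to\infty$ they are asymptotic to $\E^{\pm\I\sqrt zx}$ and $\E^{\mp\I\sqrt zx}$, and
\begin{equation}\label{g0}
W(\breve\psi^\circ_\pm,\psi^\circ_\pm)=\mp\frac1{g^\circ_\pm},\qquad
g_\pm^\circ(z)=\frac{\prod_j(z-\mu_j^\pm)}{2\sqrt{-\prod_j(z-E_j^\pm)}},
\qquad \Im g^\circ_\pm>0\text{ in }\CC_+ .
\end{equation}

Let $M_\pm$ be the set of poles of $\psi_\pm^\circ$ in the open gaps, and let
$\hat M_\pm$ be the set of those $\mu_j^\pm$ which are band edges. For
$\mu\in\hat M_\pm$ put $\omega_\mu(z)=((z-\mu)/(z-\mu'))^{1/2}$, where $\mu'$ is the
other end of the band containing $\mu$. If that band is unbounded, put
$\omega_\mu(z)=(\mu-z)^{1/2}$. These roots, and the one in the next formula, have
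nonnegative real part. Define
\[
\nu_\pm(z)=c_\pm\prod_{\mu\in M_\pm}\frac{\mu-z}{\bigl(1+(E^\pm_{2r_\pm}-z)^{1/2}\bigr)^2}
\prod_{\mu\in\hat M_\pm}\frac{\omega_\mu(z)}{1+\omega_\mu(z)},
\]
with $c_\pm>0$ chosen so that $\nu_\pm=1+O(z^{-1/2})$ at infinity. The function
$\nu_\pm$ is holomorphic off $\sigma_\pm$ and real on $\R\setminus\sigma_\pm$. At every
point of $\ov{\CC_+}$ it is holomorphic in the \emph{local parameter}, which is
$\sqrt{z-E}$ at $E\in\pa\sigma_\pm$ and $z$ elsewhere. Its zeros are the points of
$M_\pm\cup\hat M_\pm$, and they are simple in this parameter. From now on we work with
\[
\psi_\pm=\nu_\pm\psi_\pm^\circ,\qquad
g_\pm(\la)=g_\pm^\circ(\la)\,|\nu_\pm(\la)|^{-2}\quad(\la\in\inte\sigma_\pm).
\]
The facts above, the Its--Matveev theta function formula for $\psi^\circ_\pm$, and the
eigenfunction expansion of $H_\pm$ (see again \cite{BBEIM,GH,L}) now read as follows.

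\begin{lemma}\label{lemBg}
\begin{enumerate}[\rm(i)]
\item We have $\psi_\pm(z,\cdot)\not\equiv0$ for every $z\in\ov{\CC_+}$. The function
$\psi_\pm$ is holomorphic off $\sigma_\pm$ and real for $z\in\R\setminus\inte\sigma_\pm$.
\item We have $\psi_\pm=\E^{\pm\I k_\pm(z)x}f_\pm(z,x)$, where $\Im k_\pm\ge0$ with
equality exactly on $\sigma_\pm$. Near every point of $\ov{\CC_+}$ the functions
$k_\pm,f_\pm,f_\pm'$ are holomorphic in the local parameter, with bounds uniform in
$x\in\R$. As $z\to\infty$, each of $k_\pm-\sqrt z$, $f_\pm-1$, $f_\pm'$ is $O(z^{-1/2})$,
uniformly in $x$.
\item On $\inte\sigma_\pm$ we have $W(\ov{\psi_\pm},\psi_\pm)=\mp1/g_\pm$ and
$g_\pm=\I|g_\pm|$. Moreover, $|g_\pm|\asymp\dist(\la,\pa\sigma_\pm)^{-1/2}$, and
$|g_\pm|=\frac1{2\sqrt\la}+O(\la^{-1})$ at infinity.
\item For real $f\in L^1\cap L^2$,
\begin{equation}\label{pars0}
\int f^2dx=\frac1\pi\int_{\sigma_\pm}|\hat f|^2|g_\pm|\,d\la,\qquad
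\hat f(\la):=\int f(x)\psi_\pm(\la,x)\,dx .
\end{equation}
\end{enumerate}
\end{lemma}

\section{The direct scattering problem}\label{secDSP}

All our kernels lie in one class. Consider functions $v\ge0$ with
$\int_a^\infty(1+|t|^n)v(t)\,dt<\infty$ for all $a\in\R$, and put
$V(u)=\int_u^\infty v$. Let $K$ be a real continuous function on $\{x\le y\}$ which is
locally absolutely continuous in each variable and on the diagonal. We write
$K\in\cK_+$ if, for some such $v$ and every $a$,
\begin{gather}\label{class}
|K|\le C_aV(x+y),\quad |K_x|+|K_y|\le C_a\,(v+V)(x+y)
\quad\text{a.e.\ in }a\le x\le y,\\
\label{diag}
\int_a^\infty(1+|x|^n)\Bigl|\frac{d}{dx}K(x,x)\Bigr|dx<\infty .
\end{gather}
Such a kernel acts by $(Kf)(x)=\int_x^\infty K(x,y)f(y)\,dy$. The class $\cK_-$ is the
mirror image of $\cK_+$, and its kernels act by integration over $(-\infty,x)$.

\begin{lemma}\label{lemJost}
Let $K_\pm\in\cK_\pm$ and $\phi_\pm=(I+K_\pm)\psi_\pm$. Then the following holds, where
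the statements on $\phi_\pm'$ are for $x$ outside a null set independent of $z$.
\begin{enumerate}[\rm(i)]
\item $\phi_\pm$ is continuous on $\ov{\CC_+}\times\R$ and has the properties listed in
Lemma~\ref{lemBg}~(i).
\item $\phi'_\pm$ is continuous in $z$ and holomorphic off $\sigma_\pm$. At
$z=E\in\pa\sigma_\pm$, both $\phi_\pm$ and $\phi_\pm'$ are differentiable with respect to
$\sqrt{z-E}$.
\item As $z\to\infty$, both $\phi_\pm$ and $\phi_\pm'/(\pm\I\sqrt z)$ are
$\E^{\pm\I\sqrt zx}(1+O(z^{-1/2}))$.
\item As $x\to\pm\infty$, both $\phi_\pm-\psi_\pm$ and $\phi_\pm'-\psi_\pm'$ are
$o(|\E^{\pm\I k_\pm x}|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At every Lebesgue point of the $L^1$-valued function $x\mapsto\pa_xK_+(x,\cdot)$,
\[
\phi_+'(z,x)=\psi_+'(z,x)-K_+(x,x)\psi_+(z,x)+\int_x^\infty\pa_xK_+(x,y)\,\psi_+(z,y)\,dy .
\]
So continuity, holomorphy, reality, and (iv) follow from \eqref{class} and
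Lemma~\ref{lemBg}. Since $\|K_+(x,\cdot)\|_1\to0$, the operator $I+K_+$ is injective on
$L^\infty(a,\infty)$ for large $a$, whence $\phi_+\not\equiv0$. For $y\ge x$,
Lemma~\ref{lemBg}~(ii) gives $|\psi_+(z,y)-\psi_+(E,y)|\le C|z-E|^{1/2}(1+|y|)$. As $v+V$
has a finite first moment, dominated convergence gives the differentiability at $E$.
For (iii), insert $\psi_+=\E^{\I k_+y}(1+O(z^{-1/2}))$ and integrate
$\int_x^\infty K_+(x,y)\E^{\I k_+y}dy$ by parts.
\end{proof}

Let $q$ satisfy \eqref{moment}. By Lemma~\ref{lemA1} there are unique kernels
$K_\pm\in\cK_\pm$ for which $\phi_\pm=(I+K_\pm)\psi_\pm$ solve $H\phi=z\phi$. These are
the \emph{Jost solutions}, and
\begin{equation}\label{qK}
q(x)=p_\pm(x)\mp2\frac{d}{dx}K_\pm(x,x).
\end{equation}
By Lemma~\ref{lemJost}~(iv), $W(\ov{\phi_\pm},\phi_\pm)=\mp1/g_\pm$ on $\inte\sigma_\pm$,
and $\phi_\pm$ is square integrable at $\pm\infty$ for $z\notin\sigma_\pm$. Put
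$W(z)=W(\phi_-,\phi_+)$ and $\dot W=dW/dz$. By Weyl theory \cite[Chapter~9]{T}, the Green
function of the self-adjoint operator $H$ is
\begin{equation}\label{green}
G(z,x,y)=G(z,y,x)=-\frac{\phi_-(z,x)\phi_+(z,y)}{W(z)},\qquad x\le y,
\end{equation}
and the spectrum of $H$ outside $\sigma$ is the set $\sigma_d=\{\la_j\}$ of zeros of $W$
there. The norming constants are $\gamma_j^\pm=\|\phi_\pm(\la_j,\cdot)\|_2^{-1}$. The
transmission and reflection coefficients are defined by
\begin{equation}\label{scat}
T_\pm\phi_\mp=\ov{\phi_\pm}+R_\pm\phi_\pm\qquad\text{on }\inte\sigma_\pm ,
\end{equation}
and the \emph{scattering data} are
\begin{equation}\label{data}
\cS=\bigl\{R_\pm,T_\pm\text{ on }\sigma_\pm;\ \ \la_1,\dots,\la_\ell\in\R\setminus\sigma;\ \
\gamma_1^\pm,\dots,\gamma_\ell^\pm>0\bigr\}.
\end{equation}

\begin{lemma}\label{lemS}
The coefficients in \eqref{scat} are well defined, $\sigma_d$ is finite, and $\cS$ has
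the following properties. (Identities on $\sigma$ are meant off $\cE$.)
\begin{enumerate}[\bf I.]
\item
\begin{enumerate}[\bf(a)]
\item $T_\pm$ and $R_\pm$ take conjugate values at $\la+\I0$ and $\la-\I0$.
\item $R_\pm=T_\pm/\ov{T_\pm}$ on $\sigma_\pm\setminus\sigma_\mp$.
\item $1-|R_\pm|^2=(g_\pm/g_\mp)|T_\pm|^2$ on $\sigma_+\cap\sigma_-$.
\item $R_\pm=O(\la^{-1/2})$ as $\la\to\infty$, and $W=2\I\sqrt z+O(1)$ as $z\to\infty$.
\item $\ov{R_\pm}T_\pm+R_\mp\ov{T_\pm}=0$ on $\sigma_+\cap\sigma_-$.
\end{enumerate}
\item $g_\pm T_\pm=-1/W$ on $\sigma_\pm$, with one function $W$ such that:
\begin{enumerate}[\bf(a)]
\item $W$ is holomorphic in $\CC\setminus\sigma$ and real on $\R\setminus\sigma$. Its zeros
off $\sigma$ are the $\la_j$, and $\dot W(\la_j)^2=(\gamma_j^+\gamma_j^-)^{-2}$.
\item $W$ is continuous on $\ov{\CC_+}$ and has no zeros in
$\inte\sigma_+\cup\inte\sigma_-$. If $W(E)=0$ and $E\in\sigma$, then
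$W(z)=\sqrt{z-E}\,(C+o(1))$ with $C\ne0$.
\end{enumerate}
\item
\begin{enumerate}[\bf(a)]
\item $R_\pm$ is continuous on $\inte\sigma_\pm$.
\item If $E\in\pa\sigma_+\cap\pa\sigma_-$ and $W(E)\ne0$, then $R_\pm(\la)\to-1$ as
$\la\to E$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
On $\inte\sigma_+$ write $\phi_-=\alpha\ov{\phi_+}+\beta\phi_+$. Taking Wronskians gives
\[
\alpha=-g_+W,\qquad |\alpha|^2-|\beta|^2=g_+W(\ov{\phi_-},\phi_-).
\]
The last expression is $g_+/g_->0$ on $\inte\sigma_-$. Elsewhere $\phi_-$ is real, so
$\beta=\ov\alpha$. In both cases $|\beta|\le|\alpha|$, and therefore
\begin{equation}\label{lower}
|\phi_-(\la,x)|\le2|g_+(\la)W(\la)|\,|\phi_+(\la,x)|,\qquad\la\in\inte\sigma_+ .
\end{equation}
Hence $W\ne0$ on $\inte\sigma_+$, and $T_+=1/\alpha$, $R_+=\beta/\alpha$ satisfy
\textbf{I}~(a)--(c) and $g_+T_+=-1/W$. Further,
\[
R_+W=-W(\phi_-,\ov{\phi_+}),\qquad R_-W=-W(\ov{\phi_-},\phi_+).
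\]
On $\sigma_+\cap\sigma_-$ these two numbers are conjugate, which is \textbf{I}~(e).
Together with Lemma~\ref{lemJost}, the same formulas give \textbf{I}~(d) and
\textbf{III}, since $\phi_\pm$ is real on $\pa\sigma_\pm$.

The regularity of $W$ follows from Lemma~\ref{lemJost}. Let $W(E)=0$ with, say,
$E\in\pa\sigma_+$. Then $E\notin\inte\sigma_-$, so $W=\sqrt{z-E}\,(C+o(1))$ by
Lemma~\ref{lemJost}~(ii). Choosing $x$ with $\phi_-(E,x)\ne0$ in \eqref{lower}, we get
$|W(\la)|\ge c|\la-E|^{1/2}$ on $\sigma_+$ near $E$. Thus $C\ne0$, and \textbf{II}~(b)
holds. In particular, the zeros of $W$ accumulate neither at $\sigma$ nor at infinity.
Finally, the principal part of $G$ at $\la_j$ is
$(\gamma_j^\pm)^2\phi_\pm(\la_j,x)\phi_\pm(\la_j,y)/(\la_j-z)$. By \eqref{green} the zero
$\la_j$ is therefore simple, and
\begin{equation}\label{bound}
\phi_\mp(\la_j,x)=\dot W(\la_j)(\gamma_j^\pm)^2\phi_\pm(\la_j,x).
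\end{equation}
Multiplying these two identities completes \textbf{II}~(a).
\end{proof}

\section{The spectral form and the Gel'fand--Levitan--Marchenko equation}\label{secGLM}

For the moment let $\cS$ be any set \eqref{data} satisfying \textbf{I} and \textbf{II}.
On $\Sigma=(\sigma\setminus\cE)\cup\sigma_d$ let $m$ be Lebesgue measure plus a unit mass
at each $\la_j$. For $\la\in\Sigma$ let $\VV_\pm$ be the real span of the values of
$\psi_\pm(\la,\cdot)$ on any interval. Thus $\VV_\pm=\CC$ if $\la\in\sigma_\pm$, and
$\VV_\pm=\R$ otherwise. On $\VV_\pm$ define the real symmetric bilinear form
\begin{equation}\label{form}
[a,b]_\pm=
\begin{cases}
\frac1\pi|g_\pm|\Re\bigl((\ov a+R_\pm a)\,b\bigr),&\la\in\sigma_\pm,\\[1mm]
\frac1{2\pi}|g_\mp|\,|T_\mp|^2\,ab,&\la\in\sigma_\mp\setminus\sigma_\pm,\\[1mm]
(\gamma_j^\pm)^2\,ab,&\la=\la_j.
\end{cases}
\end{equation}
By \textbf{I}~(b), (c) it is nonnegative, and positive definite on
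$\sigma_+\cap\sigma_-$. The weight $|g_\mp||T_\mp|^2=|g_\mp|^{-1}|W|^{-2}$ is locally
bounded away from the zeros of $W$. A zero $E\in\sigma_\mp$ belongs to $\pa\sigma_\mp$,
and there the weight is $O(|\la-E|^{-1/2})$ by \textbf{II}~(b). Hence
\begin{equation}\label{weight}
|[a,b]_\pm|\le C\dist(\la,\cE)^{-1/2}|a|\,|b| .
\end{equation}

Call a pair of numbers $(u_+,u_-)$ \emph{matched} at $\la\in\sigma\setminus\cE$ if
$T_\pm u_\mp=\ov{u_\pm}+R_\pm u_\pm$ for each sign with $\la\in\sigma_\pm$. Call it
matched at $\la_j$ if it is real and $u_\mp=\dot W(\la_j)(\gamma_j^\pm)^2u_\pm$. By
\textbf{II}~(a), the two relations at $\la_j$ are equivalent. The pairs matched at a given
point form a real vector space.

\begin{lemma}\label{lemMatch}
Let $\la\in\sigma\setminus\cE$. A pair $(u_+,u_-)$ is matched at $\la$ if and only if
\begin{equation}\label{match}
u_+\in\VV_+\quad\text{and}\quad
-\frac1\pi\Im\frac{u_-b}{W}=[u_+,b]_+\ \text{ for all }b\in\VV_+ .
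\end{equation}
The same holds with the indices $\pm$ exchanged.
\end{lemma}

\begin{proof}
On $\sigma_\pm$ we have $-\Im(u_-b/W)=|g_\pm|\Re(T_\pm u_-b)$. If $\la\notin\sigma_+$,
then \eqref{match} says $u_+=2\Re(T_-u_-)/|T_-|^2$, which by \textbf{I}~(b) is
$T_-u_+=\ov{u_-}+R_-u_-$. If $\la\in\sigma_+$, then \eqref{match} says
$T_+u_-=\ov{u_+}+R_+u_+$. On $\sigma_+\cap\sigma_-$ this implies the second relation,
because \textbf{I}~(e), (c) and $g_+T_+=g_-T_-$ give
\[
\ov{T_+}(\ov{u_-}+R_-u_-)=\ov{T_+u_-}-\ov{R_+}T_+u_-=(1-|R_+|^2)u_+=\ov{T_+}T_-u_+ .
\qedhere
\]
\end{proof}

The GLM kernels are
\begin{align}\label{F}
F_\pm(x,y)={}&\frac1\pi\int_{\sigma_\pm}\Re\bigl(R_\pm\psi_\pm(\la,x)\psi_\pm(\la,y)\bigr)
|g_\pm|\,d\la\\ \notag
&+\frac1{2\pi}\int_{\sigma_\mp\setminus\sigma_\pm}|T_\mp|^2\psi_\pm(\la,x)\psi_\pm(\la,y)
|g_\mp|\,d\la\\ \notag
&+\sum_j(\gamma_j^\pm)^2\psi_\pm(\la_j,x)\psi_\pm(\la_j,y).
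\end{align}
The first integral converges as a distribution: for $\chi\in C_c^\infty$ we have
$\widehat{H_\pm\chi}=\la\hat\chi$, so $\hat\chi$ decays faster than any power of $\la$.
By \eqref{pars0}, formula \eqref{F} is equivalent to
\begin{equation}\label{Fform}
\int\chi_1\chi_2\,dx+\iint F_\pm(x,y)\chi_1(x)\chi_2(y)\,dx\,dy
=\int_\Sigma[\hat\chi_1,\hat\chi_2]_\pm\,dm
\end{equation}
for all real $\chi_1,\chi_2\in C_c^\infty$.

\begin{lemma}\label{lemGLM}
If $\cS$ are the scattering data of a potential satisfying \eqref{moment}, then
\begin{enumerate}[\bf I.]
\addtocounter{enumi}{3}
\item $F_\pm$ is a continuous function whose restriction to $\pm y\ge\pm x$ lies in $\cK_\pm$.
\end{enumerate}
Moreover, the GLM equations hold:
\begin{equation}\label{GLM}
K_\pm(x,y)+F_\pm(x,y)\pm\int_x^{\pm\infty}K_\pm(x,t)F_\pm(t,y)\,dt=0,\qquad\pm y\ge\pm x .
\end{equation}
\end{lemma}

\begin{proof}
The pair $(\phi_+(\la,x),\phi_-(\la,x))$ is matched. So \eqref{green} and
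Lemma~\ref{lemMatch} give $\frac1\pi\Im G(\la,x,y)=[\phi_+(\la,x),\phi_+(\la,y)]_+$ on
$\sigma\setminus\cE$. The function $G$ is continuous on
$\ov{\CC_+}\setminus(\cE\cup\sigma_d)$ and is $O(|z-E|^{-1/2})$ at $E\in\cE$. Hence the
singular spectrum of $H$ is $\sigma_d$, and Stone's formula gives
\begin{equation}\label{pars}
\int f^2dx=\int_\Sigma[\tilde f,\tilde f]_+\,dm,\qquad
\tilde f(\la):=\int f(x)\phi_+(\la,x)\,dx,
\end{equation}
for real $f\in L^2$ with compact support. This extends to real $f\in L^1\cap L^2$ which
vanish near $-\infty$. Indeed, the transforms of the truncations of $f$ converge
pointwise and are Cauchy in the seminorm given by the right-hand side. By Fatou's lemma
they converge to $\tilde f$ in that seminorm.

By Lemma~\ref{lemA2}~(i), the inverse of the Volterra operator $I+K_+$ is $I+N$ with
$N\in\cK_+$. For real $\chi\in C_c^\infty$ take $f=(I+N^*)\chi$ in \eqref{pars}. Then
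$\tilde f=\hat\chi$, and comparison with \eqref{Fform} yields
\[
I+F_+=(I+N)(I+N^*).
\]
Thus $F_+(x,y)=N(x,y)+\int_y^\infty N(x,t)N(y,t)\,dt$ for $x\le y$, and \textbf{IV}
follows from Lemma~\ref{lemA2}~(ii). Also $(I+K_+)(I+F_+)=I+N^*$, and the kernel of $N^*$
vanishes for $y>x$. This is \eqref{GLM}.
\end{proof}

Lemmas~\ref{lemS} and \ref{lemGLM} prove the first half of the characterization.

\begin{theorem}[necessary conditions]\label{thmNec}
The scattering data of every potential satisfying \eqref{moment} have the properties
\emph{\textbf{I--IV}}.
\end{theorem}

\begin{remark}[the normalization of \cite{BET}]\label{remNorm}
The data in \cite{BET}, which we mark by $\circ$, are formed from
$\phi_\pm^\circ=(I+K_\pm)\psi_\pm^\circ$ and $g^\circ_\pm$. Put
$\delta_\pm=\prod_{M_\pm}(z-\mu)$ and
$\hat\delta_\pm=\delta_\pm\prod_{\hat M_\pm}\sqrt{z-\mu}$. The conditions there are
\textbf{I--IV} with the following changes. At the eigenvalues, the solutions are
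multiplied by $\delta_\pm$. The role of $W$ is played by $\delta_+\delta_-W^\circ$ in
\textbf{II}~(a), and by $\hat\delta_+\hat\delta_-W^\circ$ in \textbf{II}~(b) and
\textbf{III}~(b). The limit in \textbf{III}~(b) is $+1$ if $E\in\hat M_\pm$.

The two sets of data are related by
\[
W=\nu_+\nu_-W^\circ,\quad R_\pm=\frac{\ov{\nu_\pm}}{\nu_\pm}R_\pm^\circ,\quad
T_\pm=\frac{\ov{\nu_\pm}}{\nu_\mp}T_\pm^\circ,\quad
\gamma_j^\pm=\Bigl|\frac{\delta_\pm}{\nu_\pm}(\la_j)\Bigr|\gamma_j^{\circ\pm},
\]
and this substitution makes the two lists of conditions equivalent. Indeed, the factors
cancel in \eqref{F} and in all identities of \textbf{I} and \textbf{II}, and they are
$1+O(z^{-1/2})$ at infinity. The quotient $\nu_\pm/\delta_\pm$ is holomorphic and
zero-free off $\sigma_\pm$ and real on $\R\setminus\sigma_\pm$, while
$\nu_\pm/\hat\delta_\pm$ is continuous and zero-free on $\ov{\CC_+}$. Finally, along
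$\sigma_\pm$ the ratio $\ov{\nu_\pm}/\nu_\pm$ tends to $-1$ at the points of $\hat M_\pm$
and to $1$ at the other edges.
\end{remark}

\begin{remark}[the wording of \cite{BET}]\label{remRead}
Condition \textbf{I}~(d) for $W$ is written there as $T_\pm^\circ=1+O(|\la|^{-1/2})$. The
proof in \cite{BET} uses it for complex $\la$, and also uses that there are no zeros off
$\sigma$ besides the $\la_j$. We have made both points explicit. The estimates in
\textbf{IV} are stated for $\pm y\ge\pm x$, as in \cite[Lemma~A.3]{BET}; they then hold
for all $x,y$ by Remark~\ref{remGlobal}. Lastly, $F_\pm$ is called continuously
differentiable in \cite{BET}. For merely locally integrable $q$ this has to be read as
absolute continuity, in view of \eqref{qK} and because $F_\pm+K_\pm$ is locally Lipschitz
(Lemma~\ref{lemA2}). For sufficiency this only weakens the hypothesis.
\end{remark}

\section{The inverse scattering problem}\label{secISP}

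Now let $\cS$ be a given set of the form \eqref{data}, and define $F_\pm$ by \eqref{F}.

\begin{lemma}\label{lemSolve}
Assume \emph{\textbf{I}~(a)--(d), \textbf{II}}, and \emph{\textbf{IV}}. Then for every
$x$ the equations \eqref{GLM} have unique integrable solutions $K_\pm(x,\cdot)$, and
$K_\pm\in\cK_\pm$. The functions $\phi_\pm=(I+K_\pm)\psi_\pm$ solve
\begin{equation}\label{qpm}
-\phi_\pm''+\tilde q_\pm\phi_\pm=z\phi_\pm,\qquad
\tilde q_\pm(x):=p_\pm(x)\mp2\frac{d}{dx}K_\pm(x,x),
\end{equation}
and $\pm\int_a^{\pm\infty}(1+|x|^n)|\tilde q_\pm-p_\pm|\,dx<\infty$ for every $a$.
\end{lemma}

\begin{proof}
By \eqref{Fform}, $F_+$ is symmetric, and applying $H_+$ to it in $x$ or in $y$ gives the
same distribution. By Lemmas~\ref{lemA2} and \ref{lemA3} it remains to show that a real
$f\in L^1(x,\infty)$ with $f(y)+\int_x^\infty f(t)F_+(t,y)\,dt=0$ for $y>x$ must vanish.
Such an $f$ is bounded. Approximate it in $L^1\cap L^2$ by functions from
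$C_c^\infty(x,\infty)$. Then \eqref{Fform} and Fatou's lemma give
$\int_\Sigma[\hat f,\hat f]_+dm\le0$, so $\hat f(\la)=0$ for large $\la$. Since $\hat f$
is holomorphic in $\CC_+$ and continuous up to $\R$, it vanishes identically. Hence $f=0$
by \eqref{pars0}.
\end{proof}

\begin{theorem}[sufficiency]\label{thmSuf}
Let $\cS$ satisfy \emph{\textbf{I--IV}}. Then $\tilde q_+=\tilde q_-=:q$. This potential
satisfies \eqref{moment}, has the scattering data $\cS$, and is the only potential with
these two properties.
\end{theorem}

We need two facts about the Cauchy transform
$(\mathcal C\rho)(z)=\int_\R\rho(\la)(\la-z)^{-1}d\la$ of a real function $\rho$ with
$\rho/(1+|\la|)\in L^1$. First, if $\rho$ is square integrable near a compact interval,
then $(\mathcal C\rho)(\cdot+\I\eps)$ converges in $L^2$ on that interval as
$\eps\downarrow0$, and the limit has imaginary part $\pi\rho$
\cite[Chapters~I and III]{Ga}. Second, put
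$\|B\|_{E,r}^2=\int_0^\pi|B(E+r\E^{\I\vartheta})|^2d\vartheta$ and let $0<\alpha<1$. Then
\begin{equation}\label{scale}
|\rho(\la)|\le|\la-E|^{-\alpha}\text{ on }\R\quad\Longrightarrow\quad
\|\mathcal C\rho\|_{E,r}\le C_\alpha r^{-\alpha}\text{ for all }r>0 .
\end{equation}
Indeed, the substitution $\la=E+rt$ bounds $|(\mathcal C\rho)(E+r\E^{\I\vartheta})|$ by
$r^{-\alpha}\int_\R|t|^{-\alpha}|t-\E^{\I\vartheta}|^{-1}dt$, and this integral is
$O(1+|\log\sin\vartheta|)$.

\begin{proof}[Proof of Theorem~\ref{thmSuf}]
Fix $x$ and abbreviate $\phi_\pm(z)=\phi_\pm(z,x)$. The main task is to show that the pair
$(\phi_+,\phi_-)$ is matched on $\Sigma$.

\emph{Step 1. Each of $\phi_\pm$ has an analytic partner.} For $\pm y\ge\pm x$ and
$z\notin\sigma\cup\sigma_d$ put
\begin{equation}\label{Gamma}
\Gamma_\pm(z,y)=\int_\Sigma\frac{\rho_\pm(\la,y)}{\la-z}\,dm(\la),\qquad
\rho_\pm(\la,y)=[\phi_\pm(\la),\psi_\pm(\la,y)]_\pm .
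\end{equation}
By \eqref{weight}, $|\rho_\pm|\le C\dist(\la,\cE)^{-1/2}$ uniformly in $y$. So
$\Gamma_\pm$ is bounded and continuous in $y$. Let $\chi\in C_c^\infty(x,\infty)$ be real.
By \eqref{Fform} and continuity in $t$,
\[
\int_\Sigma[\psi_+(\la,t),\hat\chi(\la)]_+\,dm=\chi(t)+\int F_+(t,y)\chi(y)\,dy
\qquad\text{for all }t .
\]
Apply $I+K_+$ in the variable $t$ and evaluate at $x$. The right-hand side becomes zero by
\eqref{GLM}. Since $H_+\rho_+(\la,\cdot)=\la\rho_+(\la,\cdot)$, we obtain
\[
\int\Gamma_+(z,y)\,\bigl((H_+-z)\chi\bigr)(y)\,dy=\int_\Sigma[\phi_+,\hat\chi]_+\,dm=0 .
\]
Thus $\Gamma_+(z,\cdot)$ is a bounded solution of the background equation on
$(x,\infty)$. Its Wronskian with the exponentially decaying solution $\psi_+$ vanishes.
We may therefore define $\theta_\mp(z)$ by
\begin{equation}\label{theta}
\Gamma_\pm(z,y)=-\frac{\theta_\mp(z)\,\psi_\pm(z,y)}{W(z)},\qquad\pm y\ge\pm x .
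\end{equation}

Near any point of $\ov{\CC_+}$ we can choose $y$ with $\psi_\pm(z,y)\ne0$ and solve for
$\theta_\mp$. Hence $\theta_\mp$ is holomorphic off $\sigma$, is real on
$\R\setminus\sigma$, and has boundary values in $L^2$ on compact subsets of
$\R\setminus\cE$. Take imaginary parts in \eqref{theta} for all rational $y$. By
Lemma~\ref{lemMatch}, the pairs $(\phi_+,\theta_-)$ and $(\theta_+,\phi_-)$ are matched
almost everywhere on $\sigma$. Taking residues shows that they are matched at each
$\la_j$. The same is then true of their difference
\[
(u_+,u_-)=(\phi_+-\theta_+,\ \theta_--\phi_-).
\]
Consequently, the function $h=-u_+u_-/W$ is real on $\R\setminus(\sigma\cup\sigma_d)$, and
\begin{equation}\label{h}
\Im h=\pi[u_+,u_+]_+\ \text{ a.e.\ on }\sigma,\qquad
\Res_{\la_j}h=-[u_+,u_+]_+\big|_{\la=\la_j}.
\end{equation}

\emph{Step 2. The edges and infinity do not contribute.} For $\pm y_\pm\ge\pm x$ set
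\[
B_\pm(z)=\Gamma_\pm(z,y_\pm)+\frac{\phi_\mp(z)\psi_\pm(z,y_\pm)}{W(z)},
\quad\text{so that}\quad
h=\frac{W\,B_+B_-}{\psi_+(z,y_+)\psi_-(z,y_-)} .
\]
Let $S_{E,r}$ be the upper semicircle with center $E$ and radius $r$. As long as the last
denominator stays away from zero,
\begin{equation}\label{arc}
\int_{S_{E,r}}|h|\,|dz|\le C\,r\,\max_{S_{E,r}}|W|\;\|B_+\|_{E,r}\|B_-\|_{E,r}.
\end{equation}
We claim that this tends to zero for $E\in\cE$, $r\to0$, and also for $E=0$, $r\to\infty$.

Let $E\in\cE$ and choose $y_\pm$ with $\psi_\pm(E,y_\pm)\ne0$. The part of $\Sigma$ away
from $E$ contributes a bounded term to $\Gamma_\pm$. So \eqref{scale} and \textbf{II}~(b)
give $\|B_\pm\|_{E,r}=O(r^{-1/2})$, which proves the claim if $W(E)=0$. If $W(E)\ne0$, then
by \eqref{scale} it suffices that $\rho_\pm=o(|\la-E|^{-1/2})$ for one of the two signs.
The weight in the second line of \eqref{form} is now bounded near $E$. So if
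$E\notin\pa\sigma_\pm$ for one sign, the corresponding $\rho_\pm$ is bounded. Otherwise
\textbf{III}~(b) applies, and $\ov{\phi_+}+R_+\phi_+\to0$ because $\phi_+(E)$ is real.

At infinity take $y_\pm=x$, so that the denominator tends to $1$. By \textbf{I}~(d) and
Lemma~\ref{lemJost}~(iii), $\rho_\pm=\rho_0+O(\la^{-1})$, where
$\rho_0=(2\pi\sqrt\la)^{-1}$ for $\la>0$ and $\rho_0=0$ otherwise. Thus
$\rho_\pm dm-\rho_0\,d\la$ is the sum of a finite measure with compact support and a
density bounded by $C|\la|^{-7/8}$. Moreover,
\[
(\mathcal C\rho_0)(z)=\frac{\I}{2\sqrt z},\qquad
\frac{\phi_\mp(z)\psi_\pm(z,x)}{W(z)}=-\frac{\I}{2\sqrt z}+O(z^{-1}).
\]
By \eqref{scale}, $\|B_\pm\|_{0,r}=O(r^{-7/8})$, and \eqref{arc} is $O(r^{-1/4})$.

\emph{Step 3. Cauchy's theorem.} Integrate $h$ over the boundary of a large upper
half-disc from which small half-discs around the points of $\cE\cup\sigma_d$ have been
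removed. The integral vanishes, since $h$ is integrable on the arcs and attains its
boundary values in $L^1$ on the real segments. Take imaginary parts, let the small radii
tend to zero, and let the large one tend to infinity. The arc around $\la_j$ contributes
$-\pi\I\Res_{\la_j}h$ in the limit. So Step~2, \eqref{h}, and monotone convergence give
\[
\int_\Sigma[u_+,u_+]_+\,dm=0 .
\]
Hence $u_+=0$ almost everywhere on $\sigma_+\cap\sigma_-$, which contains a half-line. By
the reflection principle $u_+\equiv0$. So $(\phi_+,\phi_-)=(\theta_+,\phi_-)$ is matched
$m$-almost everywhere and, by continuity, everywhere on $\Sigma$.

\emph{Step 4. Conclusion.} Since $x$ was arbitrary, \eqref{scat} and \eqref{bound} hold
for all $x$ with the given data. For $\la\in\sigma_+\setminus\cE$, relation \eqref{scat}
shows that $\phi_-(\la,\cdot)$ solves both equations \eqref{qpm}. Its zeros are isolated,
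so $\tilde q_+=\tilde q_-=:q$ almost everywhere. By Lemma~\ref{lemSolve}, $q$ satisfies
\eqref{moment} and $\phi_\pm$ are its Jost solutions. By \eqref{scat}, its transmission
and reflection coefficients are $T_\pm$ and $R_\pm$. Therefore $W(\phi_-,\phi_+)=W$ on
$\sigma$, and hence everywhere. So its eigenvalues are the $\la_j$, and \eqref{bound}
identifies its norming constants with the $\gamma_j^\pm$. Finally, the kernel $K_+$ of any
potential satisfying \eqref{moment} with data $\cS$ solves \eqref{GLM}. By
Lemma~\ref{lemSolve} and \eqref{qK}, that potential is $q$.
\end{proof}

\appendix
\section{Transformation operators and estimates for the kernels}\label{app}

The results of this appendix are known in substance. The function $D$ and equation
\eqref{Keq} are taken from \cite[Appendix~A]{BET}, which builds on Firsova's work; we
verify them by Riemann's method. The other two lemmas follow the pattern of
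\cite[Chapter~3]{M}. We treat the sign ``$+$'', drop it from $p,\psi,g$, and write $L=H_+$.

\begin{lemma}\label{lemA1}
Let $q$ satisfy \eqref{moment}. There is exactly one $K\in\cK_+$ such that
$\phi=(I+K)\psi$ solves $H\phi=z\phi$ for all $z$. It satisfies
$K(x,x)=\frac12\int_x^\infty(q-p)\,dt$.
\end{lemma}

\begin{proof}
Suppressing $z$, consider
\[
J=(g^\circ)^2\bigl(\psi^\circ(x)\psi^\circ(y)\breve\psi^\circ(t)\breve\psi^\circ(s)
+\breve\psi^\circ(x)\breve\psi^\circ(y)\psi^\circ(t)\psi^\circ(s)\bigr).
\]
It is symmetric in the two sheets, hence meromorphic in $z\in\CC$, and the zeros of
$g^\circ$ cancel the poles in the open gaps. On $\sigma_+$ it equals
$2g^2\Re\bigl(\psi(x)\psi(y)\ov{\psi(t)\psi(s)}\bigr)$. So its poles are simple and lie in
$\pa\sigma_+$, and
\[
D(x,y,t,s):=-2\sum_{E\in\pa\sigma_+}\Res_EJ
=\sum_{E\in\pa\sigma_+}c_E\,\psi(E,x)\psi(E,y)\psi(E,t)\psi(E,s)
\]
with real constants $c_E$. Thus $D$ is symmetric in all variables, $D$ and its gradient
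are bounded, and $L_tD=L_sD$. If $x+y=t+s$, then $J\sim-1/(2z)$ at infinity, so $D=1$ by
the residue theorem. By symmetry, $D=1$ whenever two of the variables have the same sum
as the other two.

Let $S(x,t)$ solve $L_tS=zS$ with $S=0$ and $\pa_tS=1$ at $t=x$. Then
\begin{equation}\label{riemann}
S(x,t)\psi(z,s)=\frac12\int_{s-t+x}^{s+t-x}D(x,y,t,s)\psi(z,y)\,dy .
\end{equation}
Indeed, $D=1$ at both limits of integration. So $\pa_t+\pa_s$ applied to the right-hand
side gives $\psi(z,s+t-x)+\frac12\int(D_t+D_s)\psi\,dy$. Applying $\pa_t-\pa_s$ to this
produces no boundary term, since $D_t+D_s=0$ at the lower limit. Hence both sides of
\eqref{riemann} solve the hyperbolic equation $L_tu=L_su$. They have the same Cauchy data
on $t=x$, so they agree.

Put $q_+=q-p$, $v(u)=|q_+(u/2)|$, and $\Pi(x,y)=\{(t,s):s\ge t,\ |s-y|\le t-x\}$. Consider
\begin{align}\label{Keq}
K(x,y)={}&\frac12\int_{(x+y)/2}^\infty D(x,y,t,t)q_+(t)\,dt\\ \notag
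&+\frac12\iint_{\Pi(x,y)}D(x,y,t,s)q_+(t)K(t,s)\,ds\,dt .
\end{align}
On $\Pi(x,y)$ we have $t+s\ge x+y$, and the section at a fixed $t$ has length at most
$2(t-x)$. With $c=\sup|D|$, the $j$-th term of the Neumann series is therefore at most
$cV(x+y)\bigl(c\int_x^\infty(t-a)|q_+|\,dt\bigr)^j/j!$ for $x\ge a$. This gives a
continuous solution which obeys the first bound in \eqref{class}. The first term of
\eqref{Keq} obeys the second bound. Moving $(x,y)$ by $\eta$ changes each section by a set
of length $O(\eta)$, so the second term is locally Lipschitz with gradient $O(V(x+y))$.
Since $D(x,x,t,t)=1$ and $\Pi(x,x)$ is a null set, $K(x,x)$ has the stated value. Thus
$K\in\cK_+$.

Multiply \eqref{Keq} by $\psi(z,y)$ and integrate over $y>x$. Fubini's theorem and
\eqref{riemann} give the absolutely convergent equation
\[
\phi(z,x)=\psi(z,x)+\int_x^\infty S(x,t)q_+(t)\phi(z,t)\,dt,
\]
whence $H\phi=z\phi$. Finally, let $K_1$ be another such kernel and
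$\la\in\inte\sigma_+$. By Lemma~\ref{lemJost}~(iv), the solution $(K-K_1)\psi$ has zero
Wronskian with the independent solutions $\phi$ and $\ov\phi$. So it vanishes, and
$K=K_1$ by \eqref{pars0}.
\end{proof}

Given $v$, put $w=v+V$ and $\Omega(u)=\int_u^\infty w$. Since $V$ decreases,
\begin{equation}\label{key}
\int_x^\infty V(x+t)\,w(t+y)\,dt\le\Omega(2x)V(x+y),\qquad x,y\in\R .
\end{equation}
Call a real kernel $Y$ a \emph{remainder} if it is locally Lipschitz and
\[
|Y|+|Y_x|+|Y_y|\le C_a\,\Omega(2x)V(x+y),\qquad a\le x\le y .
\]
Remainders lie in $\cK_+$. For \eqref{diag}, note that $V$ has a finite moment of order
$n-1$, and that $\Omega(u)=O(1/u)$ because $n\ge2$.

\begin{lemma}\label{lemA2}
Let $A$ be a kernel satisfying \eqref{class}.
\begin{enumerate}[\rm(i)]
\item Extend $A$ to $y<x$ either by zero or by symmetry. Suppose that for each $x$ the
homogeneous version of
\begin{equation}\label{Xeq}
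X(x,y)+A(x,y)+\int_x^\infty X(x,t)A(t,y)\,dt=0,\qquad y\ge x,
\end{equation}
has only the trivial solution in $L^1(x,\infty)$. (For the extension by zero this is
automatic, the equation being of Volterra type.) Then \eqref{Xeq} has a unique solution
$X(x,\cdot)\in L^1$, and $X+A$ is a remainder. In particular, $X\in\cK_+$ if $A\in\cK_+$.
\item The kernel $\int_y^\infty A(x,t)A(y,t)\,dt$ is a remainder.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\ge a$, and for $\eta>0$ write $\Delta A(x,y)=A(x+\eta,y+\eta)-A(x,y)$. By
\eqref{class}, on both sides of the diagonal,
\begin{equation}\label{shift}
|\Delta A(t,y)|\le C\int_0^{2\eta}w(t+y+u)\,du,\qquad t,y\ge a .
\end{equation}
Translate the integral operator in \eqref{Xeq} to an operator $\mathbf A(x)$ on
$L^1(0,\infty)$. It is compact, because $t\mapsto A(x+t,x+\cdot)\in L^1$ is continuous and
tends to zero. It is norm continuous in $x$ by \eqref{shift}, and tends to zero as
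$x\to\infty$. So $(I+\mathbf A(x))^{-1}$ exists and is bounded uniformly for $x\ge a$.
Hence $\|X(x,\cdot)\|_1\le C$, and \eqref{Xeq} gives $|X|\le CV(x+y)$.

Put $Y=X+A=-\int_x^\infty X(x,t)A(t,y)\,dt$. The bounds for $Y$ and $Y_y$ follow from
\eqref{key}. For the extension by zero, $Y_y$ contains the additional term
$-X(x,y)A(y,y)$, which obeys the same bound. Next,
\[
\Delta Y(x,y)=-\int_x^\infty\Delta X(x,t)A(t,y)\,dt
-\int_x^\infty X(x+\eta,t+\eta)\,\Delta A(t,y)\,dt .
\]
By \eqref{shift} and \eqref{key}, the second integral is $O(\eta\,\Omega(2x)V(x+y))$, and
$\|\Delta A(x,\cdot)\|_1=O(\eta\,\Omega(2x))$. Since $\Delta Y=\Delta X+\Delta A$,
inverting $I+\mathbf A(x)$ gives $\|\Delta X(x,\cdot)\|_1=O(\eta\,\Omega(2x))$. So the
first integral is $O(\eta\,\Omega(2x)V(x+y))$ as well, which bounds $Y_x+Y_y$. All
constants depend only on $C_a$, $\Omega(2a)$, and the bound for the inverses.

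(ii) The kernel and its $x$-derivative are bounded by means of \eqref{key}, with $x$ and
$y$ exchanged. Its $y$-derivative is at most $CV(x+y)(V(2y)+\Omega(2y))$. It remains to
note that $V(2y)\le\Omega(2y)\le\Omega(2x)$.
\end{proof}

\begin{lemma}\label{lemA3}
Let $A=F$ be symmetric and as in Lemma~\ref{lemA2}~(i), and let $K=X$ be the solution of
\eqref{Xeq}. If $L_xF=L_yF$ as distributions, then $\phi=(I+K)\psi$ solves
$-\phi''+\tilde q\phi=z\phi$ with $\tilde q=p-2\frac{d}{dx}K(x,x)$.
\end{lemma}

\begin{proof}
We work in $x,y\ge a$. Let $F^\eps$ be the convolution of $F$ with a radial mollifier of
radius $\eps<\frac12$. It satisfies \eqref{class} uniformly in $\eps$, with $v$ mollified,
and for fixed $\eps$ each of its derivatives is $O(V(x+y-1))$. With the Lipschitz function
$P=p(x)-p(y)$ we have
\begin{equation}\label{Phi}
\Phi^\eps:=(L_x-L_y)F^\eps=PF^\eps-(PF)^\eps=O\bigl(\eps V(x+y-1)\bigr).
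\end{equation}
By \eqref{class}, $F^\eps\to F$ uniformly, and the corresponding operators $\mathbf A(x)$
converge in norm, uniformly in $x$. So for small $\eps$ the inverses are uniformly
bounded, and the solutions $K^\eps(x,\cdot)$ tend to $K(x,\cdot)$ in $L^1\cap L^\infty$,
uniformly in $x$. These operators depend smoothly on $x$. Hence \eqref{Xeq} shows that
$K^\eps$ is smooth and that each of its derivatives is $O(V(x+y-1))$.

Put $q^\eps=p-2\frac{d}{dx}K^\eps(x,x)$, $H^\eps=-\frac{d^2}{dx^2}+q^\eps$, and
$Z^\eps=(H^\eps_x-L_y)K^\eps$. If $f$ and its first two derivatives are bounded, two
integrations by parts give
\begin{equation}\label{intertwine}
H^\eps(I+K^\eps)f-(I+K^\eps)Lf=\int_x^\infty Z^\eps(x,t)f(t)\,dt .
\end{equation}
For $f=F^\eps(\cdot,y)$ we have $(I+K^\eps)f=-K^\eps(\cdot,y)$ on $x<y$, and
\eqref{intertwine} becomes
\[
Z^\eps(x,y)+\int_x^\infty Z^\eps(x,t)F^\eps(t,y)\,dt
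=-\Phi^\eps(x,y)-\int_x^\infty K^\eps(x,t)\Phi^\eps(t,y)\,dt .
\]
Therefore $\|Z^\eps(x,\cdot)\|_1=O(\eps)$. Taking $f=\psi(z,\cdot)$ in \eqref{intertwine}
now shows that $\phi^\eps=(I+K^\eps)\psi$ satisfies $(H^\eps-z)\phi^\eps=O(\eps)$. The
functions $\phi^\eps$ and $K^\eps(x,x)$ converge uniformly, and $q^\eps$ is locally bounded
in $L^1$ by Lemma~\ref{lemA2}. So $q^\eps\phi^\eps\to\tilde q\phi$ as distributions, and
the claim follows.
\end{proof}

\begin{remark}\label{remGlobal}
The following is needed only for the comparison in Remark~\ref{remRead}. In the variables
$t=\alpha-\beta$, $s=\alpha+\beta$ we have
$(DF^\eps_\alpha)_\beta-(D_\beta F^\eps)_\alpha=D\Phi^\eps$. Integrate this over the
half-strip $\Pi(x,y)$, where $D=1$ on the two sides not contained in $s=t$. Letting
$\eps\to0$ and using \eqref{Phi}, we find
\[
F(x,y)=-\int_{(x+y)/2}^\infty D(x,y,t,t)\,\frac{d}{dt}F(t,t)\,dt .
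\]
Both sides are symmetric in $x$ and $y$. So under condition \textbf{IV} the bounds
\eqref{class} hold for $F_+$ on all of $\R^2$, with one constant and
$v(2t)=|\frac{d}{dt}F_+(t,t)|$.
\end{remark}

\end{document}
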